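\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A direct proof of the correspondence between\\ continued fractions and kneading sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bonanno, Carminati, Isola and Tiozzo which identifies the bifurcation set of $\alpha$-continued fractions with the set of nonzero kneading invariants of unimodal maps. The proof consists in checking that their map sends each quadratic interval to the interval on which one tooth of an iterate of the tent map lies above the diagonal. As an application, we recover two results on which the original proof relied.
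\end{abstract}

\section{Introduction}

The purpose of this note is to derive, directly from the definitions, the correspondence between two bifurcation sets discovered by Bonanno, Carminati, Isola and Tiozzo \cite{BCIT}.

The first set comes from Nakada's $\alpha$-continued fraction transformations \cite{Na}. Following the work of Nakada and Natsui \cite{NN} on their entropy, Carminati and Tiozzo \cite{CT1} attached to each rational $r\in(0,1]$ a \emph{quadratic interval} $I_r$ of parameters $\alpha$ for which the orbits of $\alpha$ and $\alpha-1$ meet. The points of $[0,1]$ which lie in no $I_r$ form the bifurcation set $\EE$ (see Section \ref{E}).

The second set comes from kneading theory \cite{MT}. In the coding of \cite{IP}, \cite{Is}, the kneading invariants of unimodal maps are the points of
$$\Lambda:=\{y\in[0,1] : T^n(y)\le y \ \ \forall n\ge 1\},$$
where $T(y):=\min\{2y,2(1-y)\}$ is the tent map. We shall prove the following (Section \ref{main}).

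\begin{theorem}[\cite{BCIT}, Theorem 1.1]\label{mth}
The map $\varphi:[0,1]\to[\frac12,1]$ which turns partial quotients into blocks of binary digits,
$$\varphi([0;a_1,a_2,a_3,\dots]):=0.\underbrace{1\ldots1}_{a_1}\underbrace{0\ldots0}_{a_2}\underbrace{1\ldots1}_{a_3}\ldots,$$
is an orientation-reversing homeomorphism, and $\varphi(\EE)=\Lambda\setminus\{0\}$. In particular, $\EE$ is homeomorphic to $\Lambda\setminus\{0\}$.
\end{theorem}

The proof in \cite{BCIT} first describes $\EE$ by inequalities along orbits of the Gauss and Farey maps (Lemma 3.3 there), and then conjugates the Farey map to the tent map. The first step rests on three results of \cite{CT1}: the components of the complement of $\EE$ are maximal quadratic intervals; maximality is detected by comparing a string of partial quotients with its cyclic permutations; and $\EE$ has empty interior. The inequalities are proved at the endpoints of the components and extended by continuity, and the converse needs a separate argument.

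The later accounts known to us quote the theorem or the lemma (\cite{CT2}, \cite{CT3}, \cite{DK}), although Section 3.1 of \cite{CT3} contains a quicker argument for that converse. Kraaikamp, Schmidt and Steiner reach the Gauss map inequalities for their set of non-synchronizing parameters by another route, a detailed analysis of $\alpha$-expansions (\cite{KSS}, Theorem 5 and the remark after it).

Here we compare the complements of the two sets, one interval at a time. The graph of $T^n$ is a row of teeth, and the complement of $\Lambda$ is the union of the intervals on which some tooth lies above the diagonal. Solving one linear equation shows that, within $[\frac12,1]$, these are exactly the intervals $\varphi(I_r)$. Since all quadratic intervals are treated alike, we never need to know which are maximal or how they overlap. The proof uses no map on the continued fraction side, no conjugacy, no limiting argument and no result of \cite{CT1}. In fact, two ingredients of the original proof become corollaries:
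\begin{enumerate}
\item[(i)] each component of the complement of $\EE$ is a quadratic interval (Section \ref{max});
\item[(ii)] $\EE$ is the set of points which are minimal in their orbit under the Gauss map (Section \ref{gauss}).
\end{enumerate}

The objects we use are not new. Section \ref{prelim} is classical, and so is the shape of the graph of $T^n$. The intervals $J_d$ below were introduced, by means of periodic binary words, in Section 4.1 of \cite{BCIT}, as the counterparts of the $I_r$; see also \cite{DK}, where the maximal ones give the matching intervals of a piecewise linear family. In \cite{BCIT} the description of $\Lambda$ by the $J_d$ is deduced \emph{from} Theorem \ref{mth}. Our contribution is to observe that it can be read off the graph of $T^n$, and that the theorem then follows from it.

\section{Preliminaries}\label{prelim}

It is convenient to end every finite continued fraction with an entry $\infty$, which $\varphi$ turns into an infinite block. Then $0=[0;\infty]$, $1=[0;1,\infty]$ and the irrationals have one expansion each, while a rational in $(0,1)$ has exactly two, of the form
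\begin{equation}\label{two}
[0;a_1,\dots,a_{j},b+1,\infty]=[0;a_1,\dots,a_{j},b,1,\infty],\qquad j\ge0,\ b\ge1.
\end{equation}
Adding up the blocks of ones, with $2^{-\infty}:=0$, gives
\begin{equation}\label{series}
\varphi([0;a_1,a_2,\dots])=1-2^{-a_1}+2^{-(a_1+a_2)}-2^{-(a_1+a_2+a_3)}+\cdots
\end{equation}
Thus $2(1-\varphi)$ is Minkowski's question mark function, and the next lemma is well known (see \cite{Sa}). We include a proof for completeness.

\begin{lemma}\label{homeo}
The map $\varphi$ is a well-defined decreasing homeomorphism of $[0,1]$ onto $[\frac12,1]$. It maps $\Q\cap(0,1]$ onto the set of dyadic rationals in $[\frac12,1)$.
\end{lemma}

\begin{proof}
Taking block lengths is a bijection from binary sequences beginning with $1$ to continued fraction expansions. Two distinct such sequences have the same value exactly when they are $w1000\ldots$ and $w0111\ldots$ for a nonempty word $w$. If $w$ has block lengths $a_1,\dots,a_j,b$, these two sequences correspond to the two sides of \eqref{two}. So $\varphi$ is a well-defined bijection onto $[\frac12,1]$. Rationals correspond to eventually constant sequences, that is, to dyadic rationals, and $\varphi(0)=1$.

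Suppose the expansions of $x\ne x'$ first differ at the index $i$, with $a_i<a_i'$. If $i$ is odd, then $x>x'$, and $\varphi(x)<\varphi(x')$ because the $i$-th block consists of ones. If $i$ is even, both inequalities are reversed. Hence $\varphi$ is a decreasing bijection between intervals, and so a homeomorphism.
\end{proof}

From now on we omit the final $\infty$.

\section{The two bifurcation sets}

\subsection{Quadratic intervals}\label{E}

\begin{definition}[\cite{CT1}, \cite{BCIT}]
For a rational $r\in(0,1)$, let $I_r$ be the open interval whose endpoints are the two numbers $[0;\overline{a_1,\dots,a_k}]$ obtained by periodically repeating the two expansions $[0;a_1,\dots,a_k]$ of $r$. Let $I_1:=(g,1]$, where $g:=[0;\overline 1]$, and set
$$\EE:=[0,1]\setminus\bigcup_{r\in\Q\cap(0,1]}I_r .$$
\end{definition}

\subsection{Dyadic intervals and the tent map}

Let $d=m/2^n\in(0,1)$ with $m$ odd. We call $n$ the \emph{level} of $d$, and define
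\begin{equation}\label{J}
J_d:=\{y : |2^ny-m|<1-y\}=\left(\frac{m-1}{2^n-1},\ \frac{m+1}{2^n+1}\right).
\end{equation}
Note that $d\in J_d\subset(0,1)$.

\begin{lemma}\label{teeth}
Let $y\in[0,1]$ and $n\ge1$. Then $T^n(y)>y$ if and only if $y\in J_d$ for some $d$ of level $n$.
\end{lemma}

\begin{proof}
Since $T(y)=\dist(2y,2\Z)$, induction gives
\begin{equation}\label{saw}
T^n(y)=\dist(2^ny,2\Z)=1-\min_{m\text{ odd}}|2^ny-m|
\end{equation}
(see Figure \ref{fig}). So $T^n(y)>y$ if and only if $|2^ny-m|<1-y$ for some odd $m$, and any such $m$ lies between $0$ and $2^n$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=8cm,y=3.6cm]
\draw[gray] (0,0) rectangle (1,1);
\draw[dashed] (0,0)--(1,1);
\draw[thick] (0,0)--(0.125,1)--(0.25,0)--(0.375,1)--(0.5,0)--(0.625,1)--(0.75,0)--(0.875,1)--(1,0);
\foreach \lo/\hi/\num in {0/0.2222/1, 0.2857/0.4444/3, 0.5714/0.6667/5, 0.8571/0.8889/7}{
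  \draw[dotted] (\lo,0)--(\lo,\lo) (\hi,0)--(\hi,\hi);
  \draw[line width=2.5pt] (\lo,0)--(\hi,0) node[midway,below] {$J_{\num/8}$};
}
\end{tikzpicture}
\caption{The graph of $T^3$ and the four intervals on which it lies above the diagonal.}\label{fig}
\end{figure}

\section{From quadratic intervals to dyadic intervals}\label{main}

\begin{proof}[Proof of Theorem \ref{mth}]
By Lemma \ref{homeo}, only the equality $\varphi(\EE)=\Lambda\setminus\{0\}$ remains to be proved. We claim that
\begin{equation}\label{key}
\varphi(I_r)=J_{\varphi(r)}\cap[\tfrac12,1]\qquad\text{for all } r\in\Q\cap(0,1].
\end{equation}
Take any expansion $r=[0;a_1,\dots,a_k]$ and put $n:=a_1+\dots+a_k$. The last term of the sum \eqref{series} for $\varphi(r)$ is $\pm2^{-n}$, so $\varphi(r)=m/2^n$ with $m$ odd. In particular, $m$ and $n$ depend only on $r$. Now let $y:=\varphi([0;\overline{a_1,\dots,a_k}])$. In the series \eqref{series} for $y$, the first $k+1$ terms add up to $\varphi(r)$, and by periodicity the others add up to $(-1)^k2^{-n}(y-1)$. Therefore
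$$2^ny=m+(-1)^k(y-1),\qquad\text{that is,}\qquad y=\frac{m-(-1)^k}{2^n-(-1)^k}.$$
If $r<1$, then $k$ is even for one expansion of $r$ and odd for the other. So $\varphi$ sends the two endpoints of $I_r$ to the two endpoints in \eqref{J}, and $\varphi(I_r)=J_{\varphi(r)}$. If $r=1$, then $k=m=n=1$ and $\varphi(g)=\frac23$, so $\varphi(I_1)=[\frac12,\frac23)$, while $J_{1/2}=(0,\frac23)$. This proves \eqref{key}.

By Lemma \ref{teeth}, $\Lambda\setminus\{0\}$ is obtained by removing all the $J_d$ from $(0,1]$. The interval $(0,\frac12)$ is covered by $J_{1/2}$, and it contains every $J_d$ with $d=m/2^n<\frac12$, since then $m+1\le2^{n-1}$. Hence, by \eqref{key} and Lemma \ref{homeo},
\[
\Lambda\setminus\{0\}=[\tfrac12,1]\setminus\bigcup_{d\ge1/2}J_d
=\varphi\Big([0,1]\setminus\bigcup_{r\in\Q\cap(0,1]}I_r\Big)=\varphi(\EE).\qedhere
\]
\end{proof}

\noindent{\sc Example.} For $r=\frac13=[0;3]=[0;2,1]$ we have $\varphi(r)=\frac78$. So $\varphi$ maps $I_{1/3}=([0;\overline3],[0;\overline{2,1}])$ onto $J_{7/8}=(\frac67,\frac89)$, the rightmost interval of Figure \ref{fig}.

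\medskip

The two subsections below are applications, and play no part in the proof just given.

\subsection{Maximal intervals}\label{max}

\begin{corollary}[\cite{CT1}, Section 2.2]
Every connected component of $[0,1]\setminus\EE$ is a quadratic interval.
\end{corollary}

\begin{proof}
By Theorem \ref{mth} and \eqref{key}, it is enough to show that every component $U$ of $[0,1]\setminus\Lambda$ is one of the $J_d$. Choose a dyadic rational $d\in U$ of least level $n$; then $J_d\subseteq U$. If $J_d\neq U$, some endpoint $y$ of $J_d$ lies in $U$, so $T^j(y)>y$ for some $j$. By \eqref{J} and \eqref{saw} we have $T^n(y)=y$, so we may take $0<j<n$. Lemma \ref{teeth} gives $y\in J_{d'}$ for some $d'$ of level $j$. Then $d'\in J_{d'}\subseteq U$, contrary to the choice of $d$.
\end{proof}

\subsection{Orbits of the Gauss map}\label{gauss}

Let $G([0;a_1,a_2,\dots]):=[0;a_2,a_3,\dots]$ for irrational arguments, and in general $G(x):=1/x-\lfloor1/x\rfloor$ for $x\in(0,1]$ and $G(0):=0$.

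\begin{corollary}[\cite{BCIT}, Lemma 3.3, (a)$\Leftrightarrow$(b)]
$\EE=\{x\in[0,1] : G^k(x)\ge x\ \ \forall k\ge1\}$.
\end{corollary}

\begin{proof}
Both sets contain $0$ and no other rational, since $r\in I_r$ and the orbit of a rational reaches $0$. Let $x=[0;a_1,a_2,\dots]$ be irrational. By \eqref{series} we have $\varphi(x)=1-2^{-a_1}\varphi(G(x))$, so
$$T^j(\varphi(x))=2^{j-a_1}\varphi(G(x))\qquad\text{for }1\le j\le a_1 .$$
Thus the $T$-orbit of $\varphi(x)$ consists of all the points $\varphi(G^k(x))$, $k\ge0$, together with points of $[0,\frac12]$. As $\varphi(x)\ge\frac12$ and $\varphi$ is decreasing, $\varphi(x)\in\Lambda$ if and only if $G^k(x)\ge x$ for all $k$. Now apply Theorem \ref{mth}.
\end{proof}

\end{document}
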